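\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{defn}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\rest}{{\upharpoonright}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\noi}{\noindent}
\newcommand{\fo}{\omega^\omega}
\newcommand{\ff}{2^\omega}
\newcommand{\fff}{2^{<\omega}}
\newcommand{\frd}{\mathfrak d}
\newcommand{\frc}{\mathfrak c}
\newcommand{\CA}{\mathcal A}
\newcommand{\CB}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\CI}{\mathcal I}
\newcommand{\CJ}{\mathcal J}
\newcommand{\CK}{\mathcal K}
\newcommand{\CS}{\mathcal S}
\newcommand{\CX}{\mathcal X}
\newcommand{\wb}{\operatorname{wb}}
\newcommand{\WO}{\mathrm{WO}}

\begin{document}

\title[Weakly bounded subsets of $F_\sigma$ ideals]
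{Weakly bounded subsets of $F_\sigma$ ideals\\
with an application to a conjecture of\\ Louveau and Veli\v{c}kovi\'c}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that an analytic ideal is Tukey above $\fo$ exactly when it cannot
be covered by fewer than $\frd$ weakly bounded sets, and we construct in ZFC
an $F_\sigma$ ideal for which the least size of such a cover is $\aleph_1$.
Louveau and Veli\v{c}kovi\'c conjectured that every $F_\sigma$ ideal is
either Tukey above $\fo$ or a countable union of weakly bounded sets. It
follows that their conjecture is equivalent to $\frd=\aleph_1$, and hence
independent of ZFC. For Baire measurable Tukey maps it is false outright.
\end{abstract}

\maketitle

\section{Introduction}

We begin by fixing notation. The power set of a countably infinite set is
regarded as a copy of the Cantor space $\ff$, which gives a meaning to
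closed, $F_\sigma$ and analytic families of sets. An \emph{ideal} on such a
set is a family that is closed under subsets and finite unions, contains
the finite sets and omits the whole set. Ideals are ordered by inclusion,
and $\fo$ is ordered coordinatewise. The least size of a cofinal subset of
$\fo$ is the dominating number $\frd$, and $\frc=2^{\aleph_0}$. For a tree
$T\sub\fff$ we write $[T]$ for its set of infinite branches, and for
$x\in\ff$ we put $T_x=\{x\rest n:n\in\omega\}$.

A subset of a directed set $D$ is \emph{bounded} if it has an upper bound in
$D$. It is \emph{weakly bounded} if every infinite sequence of its elements
has a bounded infinite subsequence. It is \emph{strongly unbounded} if it is
infinite and has no bounded infinite subset. The Tukey ordering of directed
sets is given by
\[ D\leq_T E \ \text{ if }\ (\exists f:D\to E)(\forall e\in E)\
   \{d\in D:f(d)\leq e\}\text{ is bounded}, \]
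and such an $f$ is called a \emph{Tukey map}. For infinite $\kappa$, we have
$[\kappa]^{<\omega}\leq_T E$ if and only if $E$ has a strongly unbounded
subset of size $\kappa$. Indeed, the images of the singletons under a Tukey
map form such a set, and any injection into such a set is a Tukey map. An
ideal is of \emph{top type} if this holds for $\kappa=\frc$.

Besides the basic properties of analytic sets and of Baire category, we use
two classical theorems (see \cite{K}). The Lusin--Novikov theorem says that
if $R$ is a Borel subset of a product $X\times Y$ of Polish spaces and every
section $R_x$ is countable and nonempty, then there are Borel maps
$e_j:X\to Y$ with $R_x=\{e_j(x):j\in\omega\}$ for all $x$. The boundedness
theorem concerns the coanalytic set $\WO\sub\ff$ of codes for well orderings
of $\omega$, and says that only countably many order types occur in any
analytic subset of $\WO$.

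Laflamme \cite{L} uses compactness to
reduce an $F_\sigma$ filter to finite lists of traces on intervals, and
conversely obtains closed generating sets from conditions on such traces. A
subfamily can then be diagonalized as soon as it leaves few traces on each
of infinitely many intervals, however sparsely these are placed. The
conditions below resemble these, but make a family bounded instead. Call a
sequence $y=\la y_i:i\in\omega\ra$ in $\ff$ \emph{narrow along}
$n_0<n_1<\cdots$ if
\[ (\forall i)(\forall l\geq i)\ \ y_l\rest n_i=y_i\rest n_i, \]
so that it leaves at most $i+1$ traces on $n_i$. The $n_i$ may be taken as
large as we please, and in the next lemma they also bound the witness to an
analytic statement. Greb\'{\i}k and Vidny\'anszky \cite{GV} used sparseness
in a similar way to find tall $F_\sigma$ subideals of tall analytic ideals.

\begin{lem}\label{narrow}
Let $X\sub\ff$ be compact, and let $\CX\sub X^\omega$ be nonempty, analytic
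and closed under passing to subsequences. Then there is a compact set
$\Gamma\sub X^\omega$ such that
\begin{enumerate}
\item $y_l\rest i=y_i\rest i$ whenever $y\in\Gamma$ and $l\geq i$;
\item every member of $\Gamma$ is eventually constant or belongs to $\CX$;
\item every member of $\CX$ has a subsequence in $\Gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix a continuous surjection $\rho:\fo\to\CX$. For $w\in\fo$ and strictly
increasing $j\in\fo$, put
\[ y(w,j)=\la\rho(w)_{j(i)}:i\in\omega\ra\in\CX,\qquad
   n_i(w,j)=i+\sum_{m\leq i}w(m)+\sum_{m<i}j(m). \]
Call $(w,j)$ \emph{admissible} if $y(w,j)$ is narrow along
$\la n_i(w,j):i\in\omega\ra$. Let $\Gamma$ be the closure of the set of all
$y(w,j)$ with $(w,j)$ admissible. Then (1) holds, because it is a closed
condition and $n_i(w,j)\geq i$.

For (2), let $y=\lim_r y(w^r,j^r)$ with each $(w^r,j^r)$ admissible. If for
some $i$ the numbers $n_i(w^r,j^r)$ are unbounded as $r$ varies, then
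$y_l=y_i$ for all $l\geq i$. Otherwise, for every $i$, the numbers $w^r(i)$
and $j^r(i)$ are bounded as $r$ varies. A subsequence of the pairs
$(w^r,j^r)$ then converges to some $(w,j)$ with $j$ strictly increasing, and
the continuity of $\rho$ gives $y=y(w,j)\in\CX$.

For (3), fix $w$ and a cluster point $z\in X$ of the sequence $\rho(w)$. The
number $n_i=n_i(w,j)$ depends only on $w$ and $j\rest i$. We may therefore
choose $j(0)<j(1)<\cdots$ recursively so that
$\rho(w)_{j(i)}\rest n_i=z\rest n_i$. Then $(w,j)$ is admissible.
\end{proof}

Observe that by (1) every member of $\Gamma$ converges. Moreover, if the
points of $X$ are read as sets, then $y\mapsto\bigcup_i y_i$ is continuous
on $\Gamma$, since $y_0,\dots,y_{m+1}$ already decide whether $m$ lies in
the union.

\section{Covering by weakly bounded sets}

A directed set is called \emph{$\sigma$-weakly bounded} if it is a countable
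union of weakly bounded sets. This property prevents it from being Tukey
above $\fo$. In order to see how far it is from being the only obstruction,
we count the pieces.

\begin{defn}
For a directed set $D$, let $\wb(D)$ be the least infinite cardinal $\kappa$
such that $D$ is a union of at most $\kappa$ weakly bounded sets.
\end{defn}

\noi Three simple facts will be used throughout.
\begin{enumerate}
\item[(a)] If $D\leq_T E$ then $\wb(D)\leq\wb(E)$, because the preimage of a
weakly bounded set under a Tukey map is weakly bounded.
\item[(b)] $\wb(\fo)=\frd$. Indeed, a sequence with $x_i(n)\to\infty$ for
some fixed $n$ has no bounded subsequence, so the weakly bounded subsets of
$\fo$ are just the bounded ones.
\item[(c)] A strongly unbounded subset of $D$ has size at most $\wb(D)$,
because it meets each weakly bounded set in a finite set.
\end{enumerate}

Louveau and Veli\v{c}kovi\'c \cite{LV} conjectured that every $F_\sigma$
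ideal $\CI$ satisfies
\begin{equation}\tag{LV}
 \fo\leq_T\CI\quad\text{or}\quad\CI\text{ is $\sigma$-weakly bounded}.
\end{equation}
Hru\v{s}\'ak, Rojas-Rebolledo and Zapletal \cite{HRZ} confirmed this for
fragmented ideals, and He, Hru\v{s}\'ak, Rojas-Rebolledo and Solecki
\cite{HHRS} for flat ideals. A further partial answer is due to
Hern\'andez-Hern\'andez, Hru\v{s}\'ak and Rivas-Gonz\'alez \cite{HHR}. We
know of no earlier solution in general.\footnote{Apart from \cite{L}, the
earlier work is described from memory. The proofs rely on none of it, other
than the classical facts from \cite{K}.} We show that for all analytic
ideals the dichotomy holds with ``fewer than $\frd$'' pieces in place of
countably many. The derivative in the proof is of the kind used for the
Kechris--Saint Raymond theorem (see \cite{K}) and for Todor\v{c}evi\'c's
theorem on analytic gaps \cite{T}.

\begin{prop}\label{dich}
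Let $\CI$ be an analytic ideal for which $\kappa=\wb(\CI)$ is uncountable.
Then there is a continuous Tukey map from $\fo$ to $\CI$, or $\CI$ has a
strongly unbounded subset of size $\kappa$.
\end{prop}

\begin{proof}
Fix a continuous surjection $\pi:\fo\to\CI$, and let
\[ P=\Big\{(t,F)\in\omega^{<\omega}\times[\CI]^{<\omega}:
   (\exists z\in\fo)\ t\sub z\text{ and }\bigcup F\sub\pi(z)\Big\}. \]
For $Q\sub P$ and $p=(t,F)\in P$, put
\[ W(Q,p)=\{A\in\CI:(\exists m\in\omega)\ (t^\frown m,F\cup\{A\})\in Q\}. \]
Define $P^0=P$ and
\[ P^{\alpha+1}=\{p\in P^\alpha:W(P^\alpha,p)
   \text{ is not weakly bounded}\}, \]
taking intersections at limit ordinals. This decreasing sequence is
eventually constant, with value $P^\infty$ say.

\medskip
\noi{\bf\boldmath Case 1, $P^\infty\neq\emptyset$:} We choose
$p_s=(t_s,F_s)\in P^\infty$ for $s\in\omega^{<\omega}$, starting from an
arbitrary $p_\emptyset\in P^\infty$. Given $p_s$, the set $W(P^\infty,p_s)$
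is not weakly bounded, so it contains a sequence
$\la A_{s^\frown i}:i\in\omega\ra$ with no bounded subsequence. For each $i$
choose $m_i$ such that
\[ p_{s^\frown i}=(t_s{}^\frown m_i,\ F_s\cup\{A_{s^\frown i}\})
   \in P^\infty. \]
For $x\in\fo$, let $z_x=\bigcup_n t_{x\rest n}\in\fo$ and $f(x)=\pi(z_x)$.
The map $f:\fo\to\CI$ is continuous.

Fix $x$ and $n\geq1$. The set $\{z:A_{x\rest n}\sub\pi(z)\}$ is closed. For
every $l\geq n$ it contains an extension of $t_{x\rest l}$, because
$p_{x\rest l}\in P$ and $A_{x\rest n}\in F_{x\rest l}$. So it contains
$z_x$, that is, $A_{x\rest n}\sub f(x)$.

Now let $B\in\CI$. Every $x$ with $f(x)\sub B$ is a branch of the tree
\[ \{s\in\omega^{<\omega}:A_{s\rest n}\sub B
   \text{ whenever }1\leq n\leq|s|\}. \]
This tree is finitely branching, since for each $s$ only finitely many $i$
satisfy $A_{s^\frown i}\sub B$. Its branches thus form a bounded subset of
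$\fo$, and $f$ is a Tukey map.

\medskip
\noi{\bf\boldmath Case 2, $P^\infty=\emptyset$:} Each $p\in P$ has a
\emph{rank}, the unique $\alpha$ with $p\in P^\alpha\sm P^{\alpha+1}$. For
this $\alpha$, the set $W_p=W(P^\alpha,p)$ is weakly bounded.

\begin{claim}\label{finite}
If $\CB\sub\CI$ is bounded, then $\CB\sub W_{(t,F)}$ for some $(t,F)\in P$
with $F\sub\CB$.
\end{claim}

\begin{proof}
Choose $z$ with $\bigcup\CB\sub\pi(z)$. All the pairs $(z\rest n,F)$ with
$n\in\omega$ and $F\in[\CB]^{<\omega}$ belong to $P$. Let $p=(z\rest n,F)$
be one whose rank $\alpha$ is least. For any $A\in\CB$, the pair
$(z\rest(n+1),F\cup\{A\})$ has rank at least $\alpha$ and so lies in
$P^\alpha$. Hence $A\in W_p$.
\end{proof}

Choose $A_\xi\in\CI$ by recursion on $\xi<\kappa$, different from all the
earlier $A_\eta$ and outside every $W_{(t,F)}$ with $(t,F)\in P$ and
$F\sub\{A_\eta:\eta<\xi\}$. This is possible, as at most
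$|\xi|+\aleph_0<\kappa$ weakly bounded sets have to be avoided.

Suppose that $\xi_0<\xi_1<\cdots$ and that $\CB=\{A_{\xi_i}:i\in\omega\}$ is
bounded. Take $(t,F)$ as in Claim \ref{finite}, and then $i$ so large that
$F\sub\{A_\eta:\eta<\xi_i\}$. We get $A_{\xi_i}\in W_{(t,F)}$, contrary to
the choice of $A_{\xi_i}$. So $\{A_\xi:\xi<\kappa\}$ is strongly unbounded.
\end{proof}

\begin{prop}\label{char}
Let $\CI$ be an analytic ideal.
\begin{enumerate}
\item $\fo\leq_T\CI$ if and only if $\wb(\CI)\geq\frd$.
\item $\CI$ is $\sigma$-weakly bounded if and only if neither $\fo$ nor
$[\omega_1]^{<\omega}$ is Tukey below $\CI$.
\end{enumerate}
\end{prop}

\begin{proof}
Both implications from left to right follow from (a), (b) and (c). The
converse in (2) is immediate from Proposition \ref{dich}.

For the converse in (1), let $\wb(\CI)\geq\frd$. By Proposition \ref{dich}
we may assume that $\CI$ has a strongly unbounded subset
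$\{A_\xi:\xi<\frd\}$, listed without repetition. Let $\{g_\xi:\xi<\frd\}$ be
cofinal in $\fo$, and put $f(x)=A_\xi$ for the least $\xi$ with
$x\leq g_\xi$. A member $B$ of $\CI$ includes only finitely many $A_\xi$,
and the maximum of the corresponding $g_\xi$ bounds $\{x:f(x)\sub B\}$.
\end{proof}

In particular, (LV) holds for every analytic ideal without uncountable
strongly unbounded subsets.

Before turning to the remaining ideals, we check that $\fo$ is the right
directed set for these statements, even in the $F_\sigma$ case. A flat ideal
that is not $\sigma$-weakly bounded is already of top type \cite{HHRS}. One
might therefore hope to replace $\fo$ at least by the summable ideal
$\CI_{1/n}=\{Y\sub\omega:\mu(Y)<\infty\}$, where
$\mu(Y)=\sum_{i\in Y}1/(i+1)$. A variant of the Schreier families shows that
this cannot be done.

\begin{prop}
There is an $F_\sigma$ ideal $\CI$ with $\fo\leq_T\CI$ and
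$\CI_{1/n}\not\leq_T\CI$.
\end{prop}

\begin{proof}
Let $\CS_0=[\omega]^{\leq1}$, and let $\CS_{k+1}$ consist of the sets
\[ a\cup a'\cup\bigcup_{i<r}b_i,\qquad\text{where }r\in\omega,\ \
   a,a',b_i\in\CS_k\ \text{ and }\ b_i\cap r=\emptyset. \]
These are increasing families of finite sets, each closed under subsets. By
induction they are compact. Indeed, any sequence in $\CS_{k+1}$ has a
subsequence along which either $r$ is constant and all the components
converge, or $r\to\infty$ and $a,a'$ converge, and in both cases the limit
is in $\CS_{k+1}$.

Let $\Delta=\{(n,m)\in\omega^2:n\leq m\}$, and for $A\sub\Delta$ call
$A(n)=\{m:(n,m)\in A\}$ the $n$th column of $A$. Put
$\CI_k=\{A\sub\Delta:(\forall n)\ A(n)\in\CS_k\}$. Then
$\CI=\bigcup_k\CI_k$ is an $F_\sigma$ ideal on $\Delta$. Its members have
finite columns, so $x\mapsto\{(n,n+x(n)):n\in\omega\}$ is a Tukey map from
$\fo$ to $\CI$.

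Now let $f:\CI_{1/n}\to\CI$ be any map. Call $D\sub\CI_{1/n}$ \emph{small}
if $\sup_{Y\in D}\mu(Y\sm m)\to0$ as $m\to\infty$. Countably many small sets
$D_p$ cannot cover $\CI_{1/n}$. To see this, choose $m_p$ with
$\mu(Y\sm m_p)<2^{-p}$ for all $Y\in D_p$, and a finite
$u_p\sub\omega\sm m_p$ with $2^{-p}\leq\mu(u_p)\leq2^{1-p}$. Then
$\bigcup_p u_p$ lies in $\CI_{1/n}$ and in no $D_p$.

For $k\in\omega$ and a finite sequence $s$ of finite sets, let $D_{k,s}$ be
the set of all $Y$ such that $f(Y)\in\CI_k$ and the sequence of columns of
$f(Y)$ begins with $s$. Take $Y^*\in\CI_{1/n}$ outside all the small sets of
this form, and fix $k$ with $A=f(Y^*)\in\CI_k$.

Fix $j\in\omega$ and let $s=\la A(0),\dots,A(j)\ra$. Since $D_{k,s}$
contains $Y^*$, it is not small. So there are $\varepsilon>0$, sets
$Y_i\in D_{k,s}$ and pairwise disjoint finite sets $v_i\sub Y_i$
($i\in\omega$) with $\mu(v_i)>\varepsilon$. Take an integer
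$r>j/\varepsilon$. By the pigeonhole principle there are $r$ indices $i$ for
which the sets $f(Y_i)$ have the same trace on $r\times r$. Let $G_j$ be the
set of the corresponding $Y_i$, and $B_j=\bigcup f[G_j]$. Then
\[ \mu\Big(\bigcup G_j\Big)>j,\qquad B_j\in\CI_{k+1},\qquad
   B_j(n)=A(n)\text{ for }n\leq j. \]
The $n$th column of $\bigcup_jB_j$ is $A(n)\cup\bigcup_{j<n}B_j(n)$. It
belongs to $\CS_{k+2}$, because each $B_j(n)$ is disjoint from $n$. Thus $f$
sends the unbounded family $\bigcup_jG_j$ to a bounded one, and is not a
Tukey map.
\end{proof}

\section{$F_\sigma$ ideals and the Louveau--Veli\v{c}kovi\'c conjecture}

We now construct an $F_\sigma$ ideal $\CK$ with $\wb(\CK)=\aleph_1$, which
together with Proposition \ref{char} settles the conjecture. The closest
earlier result is due to M\'atrai \cite{M}, who showed that consistently an
analytic ideal is of top type without any definable Tukey map witnessing
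this. To obtain an $F_\sigma$ ideal, we start from an analytic notion of
boundedness and apply Lemma \ref{narrow} repeatedly.

\begin{defn}
An \emph{analytic ideal of countable sets} is a family $\CA$ of countable
subsets of $\ff$ such that
\begin{enumerate}
\item $\CA$ contains the finite sets and is closed under subsets and finite
unions;
\item $\{\la x_i:i\in\omega\ra\in(\ff)^\omega:\{x_i:i\in\omega\}\in\CA\}$ is
analytic.
\end{enumerate}
\end{defn}

\begin{prop}\label{transfer}
Let $\CA$ be an analytic ideal of countable sets. Then there are an ideal
$\CI=\bigcup_k\CI_k$ on $\fff$, with $\CI_0\sub\CI_1\sub\cdots$ closed, and
Borel maps $e_j:\CI\to\ff$ such that, writing $h(A)=\{e_j(A):j\in\omega\}$,
\begin{enumerate}
\item $T_x\in\CI$ for all $x\in\ff$, and $h(A)\in\CA$ for all $A\in\CI$;
\item if $T_x\sub A\in\CI$, then $x\in h(A)$;
\item for each $k$, every sequence $\la A_i:i\in\omega\ra$ in $\CI_k$ with
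$\bigcup_ih(A_i)\in\CA$ has a subsequence bounded in $\CI$.
\end{enumerate}
\end{prop}

\begin{proof}
Enumerate $\fff$ in order type $\omega$, so that Lemma \ref{narrow} applies
to compact families of subsets of $\fff$. We construct compact sets of trees
$\CC_0\sub\CC_1\sub\cdots$ such that
\begin{equation}\tag{$*$}
 \emptyset\neq[T]\in\CA\quad\text{for every }T\in\CC_k,
\end{equation}
beginning with $\CC_0=\{T_x:x\in\ff\}$.

Suppose that $\CC_k$ is given. The closed set
$\{(T,x)\in\CC_k\times\ff:x\in[T]\}$ has countable nonempty sections, so by
the Lusin--Novikov theorem there are Borel maps $e^k_j:\CC_k\to\ff$ with
$[T]=\{e^k_j(T):j\in\omega\}$. Hence
\[ \CX_k=\Big\{\la U_i:i\in\omega\ra\in\CC_k^{\,\omega}:
   \bigcup_i[U_i]\in\CA\Big\} \]
is a Borel preimage of an analytic set, and so is analytic. It contains the
constant sequences and is closed under passing to subsequences. Let
$\Gamma_k$ be given by Lemma \ref{narrow} for $\CC_k$ and $\CX_k$, and put
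\[ \CC_{k+1}=\{U\cup U':U,U'\in\CC_k\}\cup
   \Big\{\bigcup_iU_i:\la U_i:i\in\omega\ra\in\Gamma_k\Big\}. \]
This set of trees includes $\CC_k$. It is compact by the observation
following Lemma \ref{narrow}.

\begin{claim}
$\CC_{k+1}$ satisfies $(*)$.
\end{claim}

\begin{proof}
For a union of two trees we have $[U\cup U']=[U]\cup[U']$. So let
$T=\bigcup_iU_i$ with $\la U_i:i\in\omega\ra\in\Gamma_k$, and let
$U\in\CC_k$ be the limit of this sequence. The sequence is eventually
constant or lies in $\CX_k$, and in both cases $\bigcup_i[U_i]\in\CA$. As
$[T]\supseteq[U_0]\neq\emptyset$, it is enough to show that
\[ [T]\sub[U]\cup\bigcup_i[U_i]. \]
Suppose that $x$ is not in the right hand side. Then $x\rest n\notin U$ for
some $n$, so there is $i_0$ with $x\rest n\notin U_i$ for all $i\geq i_0$.
For large enough $m\geq n$ we also have $x\rest m\notin U_i$ for all
$i<i_0$. Thus $x\rest m\notin T$.
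\end{proof}

Let $\CI_k=\{A:(\exists T\in\CC_k)\ A\sub T\}$. This is the projection of a
compact set, and so is closed. The family $\CI=\bigcup_k\CI_k$ is closed
under subsets and finite unions and contains every $T_x$, hence every finite
set. By $(*)$ it does not contain $\fff$. So $\CI$ is an ideal.

Given $A\in\CI$, take the least $k$ with $A\in\CI_k$. Let $\tau(A)$ be the
lexicographically least member of the compact set $\{T\in\CC_k:A\sub T\}$,
and put $e_j(A)=e^k_j(\tau(A))$. These maps are Borel, since
$\{A:(\exists T\in\CC_k\cap O)\ A\sub T\}$ is closed for each $k$ and each
clopen $O$. We have $h(A)=[\tau(A)]$, which gives (1) and (2).

Finally, let $\la A_i:i\in\omega\ra$ be as in (3). Then
$\la\tau(A_i):i\in\omega\ra$ belongs to $\CX_k$, and so has a subsequence in
$\Gamma_k$. The union of that subsequence is a member of $\CC_{k+1}$ which
includes the corresponding $A_i$.
\end{proof}

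\begin{prop}\label{example}
There is an $F_\sigma$ ideal $\CK$ such that
\begin{enumerate}
\item $\CK$ has a strongly unbounded subset of size $\aleph_1$;
\item $\wb(\CK)=\aleph_1$;
\item there is no Baire measurable Tukey map from $\fo$ to $\CK$, and $\CK$
has no perfect strongly unbounded subset.
\end{enumerate}
\end{prop}

\begin{proof}
Regard the points of $\ff$ as codes for binary relations on $\omega$. Let
$x\mathrel{E}y$ if the relations coded by $x$ and $y$ are isomorphic, or if
neither $x$ nor $y$ is in $\WO$. This is an analytic equivalence relation
with exactly $\aleph_1$ classes: one for each countably infinite ordinal,
and $\ff\sm\WO$. Let $\CA$ consist of the countable sets that meet only
finitely many classes. It is an analytic ideal of countable sets, because
\[ \{x_i:i\in\omega\}\in\CA\iff
   (\exists m)(\forall i)(\exists l<m)\ x_i\mathrel{E}x_l. \]
Let $\CK=\bigcup_k\CK_k$, the $e_j$ and $h$ be obtained from $\CA$ by
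Proposition \ref{transfer}.

\medskip
\noi{\bf (1):} Let $Z\sub\ff$ contain exactly one point of each class. If
$A\in\CK$, then every $x\in Z$ with $T_x\sub A$ lies in the finite set
$Z\cap h(A)$. So $\{T_x:x\in Z\}$ is strongly unbounded.

\medskip
\noi{\bf (2):} For $k\in\omega$ and a finite set $H$ of classes, let
\[ W_{k,H}=\Big\{A\in\CK_k:h(A)\sub\bigcup H\Big\}. \]
These $\aleph_1$ sets cover $\CK$. If $A_i\in W_{k,H}$ for $i\in\omega$,
then $\bigcup_ih(A_i)$ is a countable subset of $\bigcup H$, and so belongs
to $\CA$. By Proposition \ref{transfer}(3), $W_{k,H}$ is weakly bounded.
Thus $\wb(\CK)\leq\aleph_1$, and equality follows from (1) and fact (c).

\medskip
\noi{\bf (3):} Let $Y$ be a Polish space and $f:Y\to\CK$ Baire measurable.
We show that there is a comeager $G\sub Y$ such that $f[G]$ is covered by
countably many weakly bounded sets.

Take a dense $G_\delta$ set $G_0$ on which $f$ is continuous, and let $g_j$
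be the Borel map $e_j\circ f\rest G_0$. The coanalytic set $g_j^{-1}[\WO]$
has the Baire property, so it is the union of a Borel set $B_j$ and a meager
set $M_j$. By the boundedness theorem, $g_j[B_j]$ meets only countably many
classes. Put $G=G_0\sm\bigcup_jM_j$. For $y\in G$, each $g_j(y)$ lies in
$g_j[B_j]$ or in the class $\ff\sm\WO$. So $\bigcup_{y\in G}h(f(y))$ meets
only countably many classes, and countably many of the $W_{k,H}$ cover
$f[G]$.

If $Y=\fo$ and $f$ were a Tukey map, then $G$ would be a countable union of
bounded sets, and hence meager. If $Y$ were a perfect strongly unbounded
subset of $\CK$ and $f$ the inclusion, then $G$ would be countable. Both
conclusions contradict the Baire category theorem.
\end{proof}

\begin{theorem}\label{main}
The following are equivalent.
\begin{enumerate}
\item $\frd=\aleph_1$.
\item Every analytic ideal satisfies {\rm(LV)}.
\item Every $F_\sigma$ ideal satisfies {\rm(LV)}.
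\item $\fo\leq_T\CK$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $\frd=\aleph_1$, an analytic ideal $\CI$ that is not $\sigma$-weakly
bounded has $\wb(\CI)\geq\frd$, and Proposition \ref{char} gives
$\fo\leq_T\CI$. So (1) implies (2), which trivially implies (3). Since $\CK$
is $F_\sigma$ and not $\sigma$-weakly bounded, (3) implies (4). Finally, (4)
gives $\frd=\wb(\fo)\leq\wb(\CK)=\aleph_1$.
\end{proof}

The conjecture is therefore true under the continuum hypothesis, and false
after adding $\aleph_2$ Cohen reals. If the Tukey map in (LV) is required to
be Baire measurable, then $\CK$ is a counterexample in ZFC.

By Proposition \ref{example} and fact (c), $\CK$ is of top type if and only
if $\frc=\aleph_1$. The $F_\sigma$ ideal generated by the sets $T_x$ is
always of top type. So the continuum hypothesis is equivalent to a single
Tukey reduction between two explicitly defined $F_\sigma$ ideals.

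The same construction shows that the $F_\sigma$ ideals are cofinal among the
analytic ideals that are not of top type.

\begin{prop}
For every analytic ideal $\CJ$ there is an $F_\sigma$ ideal $\CI$ such that
$\CJ\leq_T\CI$, $\wb(\CI)=\wb(\CJ)$, and $\CI$ is of top type only if $\CJ$
is.
\end{prop}

\begin{proof}
Fix a Borel surjection $\pi:\ff\to\CJ$. The countable sets $Y\sub\ff$ with
$\bigcup\pi[Y]\in\CJ$ form an analytic ideal of countable sets. Apply
Proposition \ref{transfer} to it, and put $g(A)=\bigcup\pi[h(A)]\in\CJ$ for
$A\in\CI$. If $T_x\sub A$ then $\pi(x)\sub g(A)$. Sending each $B\in\CJ$ to
some $T_x$ with $\pi(x)=B$ therefore defines a Tukey map, and
$\wb(\CJ)\leq\wb(\CI)$.

By Proposition \ref{transfer}(3), a sequence in $\CI_k$ whose image under
$g$ is bounded has a bounded subsequence. Hence $\CI_k\cap g^{-1}[W]$ is
weakly bounded whenever $W\sub\CJ$ is, and so $\wb(\CI)\leq\wb(\CJ)$.

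Suppose that $Z\sub\CI$ is strongly unbounded and of size $\frc$. As $\frc$
has uncountable cofinality, we may assume that $Z\sub\CI_k$ for some $k$.
For each $B\in\CJ$, only finitely many $A\in Z$ can then satisfy
$g(A)\sub B$. So $g[Z]$ is a strongly unbounded subset of $\CJ$ of size
$\frc$.
\end{proof}

We leave open whether it is consistent that some analytic ideal $\CI$ has
$\aleph_1<\wb(\CI)<\frd$. By the last proposition, such an ideal could be
taken to be $F_\sigma$.

\end{document}
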